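\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[On finite groups of isometries of CAT(1) spaces]{On finite groups of
isometries of CAT(1) spaces of diameter less than $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Cartan's fixed point theorem fails in complete CAT(1) spaces of
diameter less than $\pi$. All but finitely many non-abelian finite simple
groups act without a fixed point on such a space, of infinite dimension and of
diameter less than $98^\circ$. Finite solvable groups never do.
\end{abstract}

\maketitle

A. Balser and A. Lytchak (\cite{BL}, \S 1) asked whether a group of isometries
of a spherical building must have a fixed point if it preserves a convex subset
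which is not a building. This is a strong form of the centre conjecture of
Tits, and its basic case is that of a subset of diameter less than $\pi$. Every
CAT(1) space of diameter less than $\pi$ is contractible and uniquely geodesic,
like a CAT(0) space. The problem thus arises whether the bounds on curvature
and diameter, without any building, force a finite group of isometries of a
complete space to fix a point.

This is known when the radius is less than $\pi/2$ (\cite{LS}, Theorem B), and
also when the radius is $\pi/2$ and the dimension is finite (\cite{BL},
Prop.~1.4; for compact spaces, \cite{FNS}).\footnote{The closest earlier
examples are the following. The positive part of the Hilbert sphere has
diameter $\pi/2$ and no point fixed by all its isometries (\cite{FNS};
\cite{BL}, \S 3.1), but every finite group of isometries fixes a point of it.
Kendall's propeller \cite{K} shows that uniqueness of geodesics does not supply
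the convex functions which are used in the theory of barycentres.} We show that
in general the answer is negative.

\begin{thm}
For every $D>\arccos(-1/8)\approx 97.2^\circ$ there is an integer $n$ with the
following property. Let $G\ne1$ be a finite group which has no non-trivial
complex representation of degree less than $n$. Then $G$ acts by isometries on
a complete CAT(1) space of diameter at most $D$ in such a way that $G$ has no
fixed point, while every proper subgroup of $G$ has one.
\end{thm}

\begin{cor}
There is a finite set $\mathcal S$ of non-abelian finite simple groups such
that the following conditions on a finite group $G$ are equivalent:
\begin{itemize}
\item[(a)] every isometric action of $G$ on a non-empty complete CAT(1) space
of diameter less than $\pi$ has a fixed point;
\item[(b)] every non-abelian composition factor of $G$ is isomorphic to a
member of $\mathcal S$.
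\end{itemize}
\end{cor}

The space in the Theorem will be the intersection of a sphere in a Hilbert
space with a convex set which crosses it at a large angle. Below, $H$ is a real
Hilbert space of infinite dimension and $S$ is its unit sphere. We put
$$\sigma(h)=1-\sqrt{1-h^2},\qquad 0\le h\le 1 .$$
Note that $\sigma(h)/h^2$ increases, and that $\sigma(h)\le 3h/5$ for
$h\le\sin 1$.

The first lemma collects properties of sets of positive reach which are
essentially known (see \cite{F}, \cite{CSW} for the projection and \cite{ILI}
for shortest paths). We prove them in the form we need, taking the local
curvature bound from \cite{AB}.

\begin{lem}\label{reach}
Let $0<D\le2$, and let $X\subset H$ be a non-empty closed set such that for all
$x,y\in X$
\begin{equation}\label{mid}
\|x-y\|\le2\sin\frac D2,\qquad
\dist\Big(\frac{x+y}2,X\Big)\le\sigma\Big(\frac{\|x-y\|}2\Big).
\end{equation}
Then $X$, with its length metric $d$, is a complete CAT(1) space of diameter at
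most $D$.
\end{lem}

First we show that every $u\in H$ with $\rho=\dist(u,X)<1$ has a unique nearest
point $p(u)$ in $X$. Let $\rho<r<1$, let $x,y\in X$ lie within distance $r$ of
$u$, and put $h=\|x-y\|/2$. The point $(x+y)/2$ lies within $\sqrt{r^2-h^2}$ of
$u$, so $\rho\le\sqrt{r^2-h^2}+\sigma(h)$. Hence
$$r-\rho\ge r\sigma(h/r)-\sigma(h)\ge(1/r-1)\sigma(h).$$
Thus every minimizing sequence is a Cauchy sequence, as required.

For $x,y\in X$ put $x\circ y=p((x+y)/2)$. By \eqref{mid}, this point lies in
every closed ball of radius $1$ containing $x$ and $y$. Its distances from $x$
and from $y$ lie between $\frac15\|x-y\|$ and $\frac45\|x-y\|$.

Next we show that, for $u$ and $\rho$ as above and $x=p(u)$,
\begin{equation}\label{normal}
\langle u-x,y-x\rangle\le\frac\rho2\|y-x\|^2\qquad\text{for all }y\in X.
\end{equation}
Suppose this fails for some $y$. Then $\rho>0$, and $y$ lies in the open unit
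ball with centre $x+\nu$, where $\nu=(u-x)/\rho$. Put $y_0=y$ and
$y_{i+1}=x\circ y_i$, so that $y_i\ne x$ and $y_i\to x$. For every unit vector
$\nu'$ near $\nu$, the closed unit ball with centre $x+\nu'$ contains $x$ and
$y$. It therefore contains all $y_i$, and $\langle\nu',y_i-x\rangle\ge0$. It
follows that $\langle\nu,y_i-x\rangle\ge\varepsilon\|y_i-x\|$ with
$\varepsilon>0$ independent of $i$. Then $\|u-y_i\|<\rho$ for large $i$, a
contradiction.

Adding the inequalities \eqref{normal} for two points $u,u'$ at distances
$\rho,\rho'<1$ from $X$, with $y=p(u')$ and $y=p(u)$ respectively, we get
\begin{equation}\label{lip}
\Big(1-\frac{\rho+\rho'}2\Big)\|p(u)-p(u')\|\le\|u-u'\|.
\end{equation}

Now put $\theta(x,y)=2\arcsin(\|x-y\|/2)$. For distinct $x,y\in X$ and
$z=x\circ y$ we have
\begin{equation}\label{arc}
\theta(x,z)+\theta(z,y)\le\theta(x,y).
\end{equation}
Indeed, in a plane containing the three points, $z$ lies in the lens bounded by
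the two minor arcs of radius $1$ from $x$ to $y$. The left side of \eqref{arc}
is a convex function of $z$ on this lens, and equals the right side on its
boundary.

Start with the segment from $x$ to $y$, parametrized affinely by
$[0,\theta(x,y)]$, and repeatedly replace each edge $[a,b]$ by the edges
$[a,a\circ b]$ and $[a\circ b,b]$. By \eqref{arc} we can divide the parameter
intervals so that each edge $[a,b]$ always has an interval of length at least
$\theta(a,b)$. The resulting polygonal paths are $1$-Lipschitz, their vertices
lie in $X$, and the edges of the $i$-th path have length at most $2(4/5)^i$.
So they converge uniformly to a $1$-Lipschitz path in $X$, and
$$\|x-y\|\le d(x,y)\le\theta(x,y)\le D .$$
In particular $(X,d)$ is complete, and $d(x,y)-r\le r^3/24+O(r^5)$, where
$r=\|x-y\|$.

The Gauss equation of Alexander and Bishop (\cite{AB}, the first theorem) says
the following. Let a complete length space be mapped, preserving lengths, into
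a space of curvature at most $K$. Suppose that its distance $d$ and the ambient
distance $r$ satisfy $d-r\le A^2r^3/24+o(r^3)$, uniformly for small $d$. Then
the space is locally CAT$(K+A^2)$. Taking $K=0$ and $A=1$, we see that $(X,d)$
is locally CAT(1).

A locally CAT(1) space of diameter less than $\pi$ is CAT(1) if any two points
are joined by a unique geodesic and this geodesic depends continuously on its
ends (\cite{BH}, II.4.9). To check this, let $\alpha,\beta:[0,1]\to X$ be
$V$-Lipschitz paths from $x$ to $y$. Put
$$m=\frac{\alpha+\beta}2,\qquad
\psi=\arcsin\frac{\|\alpha-\beta\|}2\in[0,1].$$
Almost everywhere
$$\|m'\|^2\le V^2-\tfrac14\|\alpha'-\beta'\|^2\le V^2-\psi'^2\cos^2\psi .$$
Since $\dist(m,X)\le1-\cos\psi$, it follows from \eqref{lip} that $p(m)$ is a
Lipschitz path from $x$ to $y$ with speed at most $\|m'\|/\cos\psi$. Therefore
$$d(x,y)^2\le V^2+\int_0^1(V^2\tan^2\psi-\psi'^2).$$
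We have $\tan\psi\le\psi\tan1$. Also $\pi^2\int\psi^2\le\int\psi'^2$ and
$\max\psi^2\le\int\psi'^2$, because $\psi(0)=\psi(1)=0$. Hence, if
$V\tan1<\pi$,
$$\Big(1-\frac{V^2\tan^21}{\pi^2}\Big)\max\psi^2\le V^2-d(x,y)^2 .$$
But $d(x,y)\le2$ and $2\tan1<\pi$. So every sequence of paths from $x$ to $y$
whose Lipschitz constants tend to $d(x,y)$ converges uniformly. This gives the
existence and uniqueness of the geodesic $[x,y]$. If $x_i\to x$ and $y_i\to y$,
the same statement applies to the broken geodesics $x\,x_i\,y_i\,y$,
parametrized with constant speed, and shows that $[x_i,y_i]\to[x,y]$. The lemma
is proved.

\begin{lem}\label{section}
Let $\pi/2\le D\le2$, $\kappa=\sqrt2\sin(D/2)$ and $\ell>0$. Let $K\subset H$
be a convex set which meets $S$ and on which all scalar products are
non-negative. Suppose that for every $x\in K$ with $1/2\le\|x\|\le1$ there is
$y\in K$ such that $\|y-x\|\ge\ell$ and the angle between $y-x$ and $x$ is at
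most $\arccos(1/\kappa)$. Then $X=\kappa\cdot\overline{K\cap S}$ satisfies
\eqref{mid}.
\end{lem}

For such $x$, $y$ and $0\le t\le1$ we have
$\|x+t(y-x)\|\ge\|x\|+t\|y-x\|/\kappa$. So from any $m\in K$ with
$1/2\le\|m\|\le1$ we can reach $K\cap S$ along finitely many segments of total
length at most $\kappa(1-\|m\|)$. Let $a,b\in K\cap S$, $m=(a+b)/2$ and
$h=\|a-b\|/2$. Then $h\le1/\sqrt2$ and $\|m\|=\sqrt{1-h^2}\ge1/2$. Since
$\kappa\ge1$, we obtain
$$\|\kappa a-\kappa b\|\le2\sin(D/2),\qquad
\dist(\kappa m,X)\le\kappa^2\sigma(h)\le\sigma(\kappa h).$$
These inequalities pass to the closure, which proves the lemma.

The hypothesis on $G$ is used through the familiar eigenvalue multiplicity
argument for quasirandom groups (cf.\ \cite{G}).

\begin{lem}\label{mixing}
Let a finite group $G$ with no non-trivial complex representation of degree
less than $n$ act orthogonally on $H$, and let $P=|G|^{-1}\sum_g g$. Then for
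every $z\in H$
$$\frac1{|G|}\sum_g\langle z,gz\rangle^2\le\|Pz\|^4+\frac{\|z\|^4}n .$$
\end{lem}

Put $v=z-Pz$ and $Tw=|G|^{-1}\sum_g\langle w,gv\rangle gv$. We have
$\langle z,gz\rangle=\|Pz\|^2+\langle v,gv\rangle$, and the last term has mean
zero. So the left side equals $\|Pz\|^4+\langle Tv,v\rangle$. The operator $T$
is positive, has finite rank and trace $\|v\|^2$, and commutes with $G$. Its
eigenspaces with non-zero eigenvalues are representations of $G$ without
non-zero invariant vectors, so they have dimension at least $n$. Thus
$\|T\|\le\|v\|^2/n$, and the lemma follows.

\begin{proof}[Proof of the Theorem]
We may assume that $D\le2$. Put $\kappa=\sqrt2\sin(D/2)$, so that
$\kappa^2=1-\cos D>9/8$.

First we choose the constants; they depend only on $D$. The function
$(k+1)^2/(4k)$ equals $9/8$ at $k=2$. We can therefore fix $k\in(2,3)$, and
then $\eta\in(0,1/20)$, such that
\begin{equation}\label{angle}
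\arccos\frac{2\sqrt k}{k+1}+\arcsin(10\eta)\le\arccos\frac1\kappa .
\end{equation}
Put
$$\tau=\frac k2-1,\qquad\lambda=1+\tau,\qquad\mu=1+k\tau,\qquad
c=\frac{\tau\eta^3}\mu .$$
Then $0<\tau<1/2$ and $\mu>\lambda^2$. Choose an integer $N\ge1$ such that
\begin{equation}\label{N}
\lambda^{2N}\le\eta^2c\mu^N ,
\end{equation}
and put $M=c\mu^N/\eta$. Finally, choose $\delta>0$ and $n$ such that
$$2M\delta\le1,\qquad(\lambda^N+1)\delta\le\frac12,\qquad
n\ge(\eta\delta)^{-4}.$$

Let $G$ be as in the Theorem. Let $\Omega$ be the union of countably infinitely
many free orbits of $G$, let $H=\ell^2(\Omega)$, and let $H_+$ be the cone of
non-negative functions in $H$. With the diagonal action, $\Omega\times\Omega$
is again a union of countably many free orbits. Fix an equivariant bijection
$\Omega\times\Omega\to\Omega$, and denote by $z^2\in H$ the image of the tensor
square $z\otimes z\in\ell^2(\Omega\times\Omega)$. Then
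$$(gz)^2=g(z^2),\qquad\langle z^2,w^2\rangle=\langle z,w\rangle^2,$$
and $z^2\in H_+$ for $z\in H_+$. With $P$ as in Lemma \ref{mixing}, put
$$Z=\{z\in H_+:\|Pz\|\le\delta\},\qquad Z'=\{z\in Z:\|z\|\le1/\eta\}.$$
For $z\in Z'$, Lemma \ref{mixing} gives
$\|P(z^2)\|^2=|G|^{-1}\sum_g\langle z,gz\rangle^2\le2\delta^4$. Hence
\begin{equation}\label{return}
Mz^2\in Z\qquad\text{for all }z\in Z'.
\end{equation}

Let $K$ be the convex hull of $Z$ and of all the vectors
$$q_j(z)=\lambda^jz+c\mu^jz^2,\qquad z\in Z',\quad1\le j\le N,$$
and let $X=\kappa\cdot\overline{K\cap S}$. Both sets are $G$-invariant and lie
in $H_+$. Since $c\mu^j\le M$, it follows from \eqref{return} that
$\|Px\|\le(\lambda^N+1)\delta\le1/2$ for all $x\in K$. So $G$ fixes no point of
$X$.

If $L$ is a proper subgroup of $G$, the permutation representation on $G/L$ is
non-trivial, whence $[G:L]\ge n$. The normalized characteristic function $e$ of
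an $L$-orbit in $\Omega$ satisfies $\|Pe\|=[G:L]^{-1/2}\le\delta$. Thus
$e\in K\cap S$, and $\kappa e$ is a point of $X$ fixed by $L$. In particular
$K$ meets $S$.

It remains to verify the last hypothesis of Lemma \ref{section}. Let $x\in K$
and $1/2\le\|x\|\le1$. Since $Z$ is convex, $x$ is a finite convex combination
$$x=a_0z_0+\sum_{i\ge1}a_iq_{j_i}(z_i),\qquad z_0\in Z,\quad z_i\in Z'\ \
(i\ge1).$$
Put $b_0=a_0z_0$ and
\begin{align*}
b_1&=\sum_{j_i<N}a_i\lambda^{j_i}z_i,& s_1&=\sum_{j_i<N}a_ic\mu^{j_i}z_i^2,\\
b_2&=\lambda^N\sum_{j_i=N}a_iz_i,& s_2&=c\mu^N\sum_{j_i=N}a_iz_i^2 .
\end{align*}
These five vectors lie in $H_+$ and add up to $x$, so the sum of any of them
has norm at most $1$.

The vector $b_2$ is small. Indeed, let $u=b_2/\lambda^N$ and $U=s_2/(c\mu^N)$.
As $\sum a_i\le1$, the Cauchy--Schwarz inequality gives
$$\|u\|^2\|U\|\ge\langle u^2,U\rangle=\sum_{j_i=N}a_i\langle u,z_i\rangle^2
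\ge\Big(\sum_{j_i=N}a_i\langle u,z_i\rangle\Big)^2=\|u\|^4 .$$
So $\|u\|^2\le\|U\|\le1/(c\mu^N)$, and $\|b_2\|\le\eta$ by \eqref{N}.

We now find vectors $v_0,v_1,v_2$ such that $x+\tau v_i\in K$ and
\begin{equation}\label{moves}
\|v_0-b_0\|\le\eta,\qquad v_1=b_1+ks_1,\qquad\|v_2-ks_2\|\le3\eta .
\end{equation}

If $z_0\in Z'$, replace $z_0$ by $q_1(z_0)$ in the expression for $x$. We get
the point $x+\tau v_0\in K$, where $v_0=b_0+a_0\eta^3z_0^2$, and the last term
has norm at most $\eta$. If $z_0\notin Z'$, then $a_0=\|b_0\|/\|z_0\|\le\eta$.
In this case take $v_0=a_0(z_0-x)=b_0-a_0x$. The point $x+\tau v_0$ then lies
on the segment from $x$ to $z_0$.

Next, in the original expression for $x$, increase by one every index $j_i<N$.
We get the point $x+(\lambda-1)b_1+(\mu-1)s_1=x+\tau v_1$ of $K$.

Finally, in the original expression for $x$, replace every $q_N(z_i)$ by
$Mz_i^2$. By \eqref{return}, the resulting point $x'=x-b_2-s_2+s_2/\eta$ lies
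in $K$. Take
$$v_2=k\eta(x'-x)=ks_2-k\eta(b_2+s_2).$$
Since $\tau k\eta\le1$, the point $x+\tau v_2$ lies on the segment from $x$ to
$x'$. This proves \eqref{moves}.

Put $v=v_0+v_1+v_2$. By convexity, $y=x+\tau v/3$ lies in $K$. Put also
$$b=b_0+b_1+b_2,\qquad s=s_1+s_2,\qquad w=b+ks,$$
so that $x=b+s$. By \eqref{moves} and the bound on $b_2$ we have
$\|v-w\|\le5\eta$, while $\|w\|\ge\|x\|\ge1/2$. Hence $\|v\|\ge1/4$, and the
angle between $v$ and $w$ is at most $\arcsin(10\eta)$. Further,
$$\langle w-x,\,kx-w\rangle=(k-1)^2\langle s,b\rangle\ge0,$$
whence
$$(k+1)\langle w,x\rangle\ge\|w\|^2+k\|x\|^2\ge2\sqrt k\,\|w\|\,\|x\| .$$
It now follows from \eqref{angle} that the angle between $y-x$ and $x$ is at
most $\arccos(1/\kappa)$. Thus Lemma \ref{section} applies with $\ell=\tau/12$.
By Lemma \ref{reach}, $X$ with its length metric is a complete CAT(1) space of
diameter at most $D$. This metric is $G$-invariant, and the Theorem is proved.
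\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\mathcal F$ be the class of finite groups satisfying (a). In this proof
$X$ denotes a non-empty complete CAT(1) space of diameter less than $\pi$.

Cyclic groups lie in $\mathcal F$, by the standard argument which produces the
axis of an isometry. Let $g$ be an isometry of $X$ of finite order, and suppose
that $\ell=\inf_xd(x,gx)>0$. An ultrapower of $X$ is a CAT(1) space (\cite{BH},
II.3.10) of the same diameter. In it the displacement of $g$ has the same
infimum, which is attained at some point $x$. If $m$ is the midpoint of
$[x,gx]$, then $d(m,gm)\ge\ell$. So the segments $g^i[x,gx]$, $i\in\mathbb Z$,
form a local geodesic of infinite length. This is impossible, since a local
geodesic of length $\pi$ in a CAT(1) space is a geodesic (\cite{BH}, II.1.4).
Hence $\ell=0$, and $g$ has an orbit in $X$ of radius less than $\pi/2$. This
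orbit has a unique circumcentre (\cite{BH}, II.2.7), which is fixed by $g$.

The class $\mathcal F$ is clearly closed under quotients. It is closed under
extensions, because the fixed set of a normal subgroup is closed, convex and
invariant. It is also closed under subgroups. Indeed, let $L\subset G$ act on
$X$ without a fixed point, and let $C$ be the Euclidean cone over $X$. The maps
$f:G\to C$ with $f(lg)=lf(g)$ for $l\in L$ form a product of $[G:L]$ copies of
$C$, on which $G$ acts isometrically by right translations. This product is the
cone over the spherical join $Y$ of $[G:L]$ copies of $X$, and $Y$ is a
complete CAT(1) space (\cite{BH}, I.5.15, II.3.15) of diameter at most
$\max(\pi/2,\diam X)$. A point of $Y$ fixed by $G$ would be a constant map
whose value is fixed by $L$ and is not the vertex of $C$. There is no such map.

It follows that $G\in\mathcal F$ if and only if all non-abelian composition
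factors of $G$ lie in $\mathcal F$. Let $\mathcal S$ be a set of
representatives of the non-abelian simple groups in $\mathcal F$. By the
Theorem with $D=2$, all of them embed in one group $GL_n(\mathbb C)$. By
Jordan's theorem, a finite subgroup of $GL_n(\mathbb C)$ has an abelian normal
subgroup of index bounded in terms of $n$. So $\mathcal S$ is finite.
\end{proof}

\bigskip

\noindent\emph{Remark.} Applied to an orbit of $G$, the Theorem shows that the
finite subsets of a complete CAT(1) space of diameter less than $\pi$ admit, in
general, no notion of barycentre which is invariant under isometries.

The bound on the diameter cannot be lowered to $\pi/2$. Suppose that
$\diam X\le\pi/2$, and consider in the CAT(0) cone over $X$ the sum of the
squared distances to a finite orbit. It decreases as one leaves the vertex in
the direction of a point of the orbit, so its unique minimum point gives a
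fixed point of $X$. We do not know what happens for
$\pi/2<D\le\arccos(-1/8)$, or whether $\mathcal S$ is empty.

Our spaces have infinite dimension, which is used in identifying $H\otimes H$
with $H$. The question of Balser and Lytchak for buildings is therefore not
decided here. The Theorem does show that a positive answer to it, even for
finite groups and subsets without antipodal points, cannot follow from the
bounds on curvature and diameter alone.

\end{document}
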